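# Finite-dimensional subquotients of cohomology with supports on spherical varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a connected reductive group, $X$ a smooth complete spherical $G$-variety, $\mathscr L$ a linearized line bundle, and $C$ a Białynicki-Birula cell of codimension $d$. We determine all the finite-dimensional simple subquotients of the $\mathfrak g$-module $H^d_C(\mathscr L)$. Each occurs once, and their highest weights are the dominant points of a translate of a monoid attached to the tangent space at the centre of $C$. Multiplicity one persists for every irreducible Borel-stable support in every spherical variety. For complete symmetric varieties we make the answer explicit, and we find how far Tchoudjem's vanishing theorem extends beyond special line bundles.

**Contents.** Introduction. 1. Statement of the main result. 2. Tangent space at a fixed point of the torus. 3. Main theorem. 4. Arbitrary Borel-stable supports. 5. Applications.

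The base field is $\mathbb C$. By the Lefschetz principle, the results hold over any algebraically closed field of characteristic zero.

## Introduction

The Grothendieck–Cousin spectral sequence [Ke] builds the cohomology of a line bundle on a cellular projective $G$-variety from the $\mathfrak g$-modules $H^d_C(\mathscr L)$. Only their finite-dimensional subquotients can survive, so one wants to know what these are.

On a wonderful variety, the answer is known for cells centred in the closed orbit [T1]. Such cells suffice for the Borel–Weil–Bott theorems on group compactifications [Ka, T1] and on wonderful varieties of minimal rank [T2]. For the other cells, the closest earlier result is due to Tchoudjem [T3, Theorem 7.1]: on a *complete symmetric variety*, and for a *special* line bundle, they give no finite-dimensional subquotient.

Theorem 1.1 below replaces this necessary condition by an exact multiplicity formula, valid for every cell and every linearized line bundle on every smooth complete spherical variety. Theorem 1.2 extends multiplicity one to all spherical varieties and all irreducible Borel-stable supports. For open supports this is the theorem of Vinberg and Kimelfeld [VK]. Lőrincz and Walther proved an analogue for simple $G$-equivariant $\mathcal D$-modules [LW, Theorem 3.17]; our modules are equivariant only under a Borel subgroup.

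As in [T3], we read multiplicities from characters. We then bound them uniformly by a holonomicity argument of the kind used in [AGM] and [LW]. This bound forces a certain invariant-theoretic quotient to have at most one point, and Teleman's quantization theorem [Te] gives the exact value.

The applications include a formula for the Euler–Poincaré characteristic and a bound on the multiplicities in $H^d(X,\mathscr L)$ by Betti numbers. We also show that Tchoudjem's theorem fails without the hypothesis "special", and we locate the threshold at which it fails (Corollary 5.3).

## 1. Statement of the main result

### 1.1. Spherical varieties

Let $G\supset B\supset T$ be a connected reductive group, a Borel subgroup and a maximal torus. Write $\Phi^+$ for the roots of $B$, $\rho$ for their half-sum and $W$ for the Weyl group. For a character $\mu$ of $T$, let $M(\mu)$ be the Verma module and $L(\mu)$ its simple quotient.

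A *spherical variety* $X$ is a normal $G$-variety with a dense $B$-orbit. It is Cohen–Macaulay and has finitely many $B$-orbits [Ti]. Wonderful varieties, and in particular complete symmetric varieties, are spherical. All line bundles are assumed $G$-linearized.

If $Z\subset X$ is locally closed and $B$-stable, then $H^d_Z(\mathscr L)$ is a $(\mathfrak g,B)$-module [Ke, §11]. Any $(\mathfrak g,B)$-module $M$ is a union of objects of category $\mathcal O$. For dominant $\mu$, the projective cover of $L(\mu)$ in $\mathcal O$ is $M(\mu)$ [Hu, §§3.8–3.9]. Hence
$$[M:L(\mu)]=\dim M^{(B)}_\mu\qquad(\mu\text{ dominant}),\tag{1}$$
where $M^{(B)}_\mu$ is the space of $B$-eigenvectors of weight $\mu$.

If $Z$ is irreducible of codimension $d$ and $Z'\subset Z$ is open and nonempty, the Cohen–Macaulay property gives an injection
$$H^d_Z(\mathscr L)\hookrightarrow H^d_{Z'}(\mathscr L).\tag{2}$$

### 1.2. Cells and their monoids

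Suppose that $X$ is smooth and complete. The set $X^T$ is finite. Fix a one-parameter subgroup $\zeta$ of $T$, positive on $\Phi^+$, with $X^\zeta=X^T$. Every Białynicki-Birula decomposition with isolated fixed points defined by a one-parameter subgroup of $G$ is conjugate to one defined by such a $\zeta$.

For a $T$-module $E$, let $E^+$ and $E^-$ be the sums of the weight spaces on which $\zeta$ is positive and negative. The cell with centre $x\in X^T$ is
$$C=\{y\in X:\lim_{t\to0}\zeta(t)y=x\}.$$
It is $B$-stable and $T$-isomorphic to $(T_xX)^+$ [BB]. Let $\lambda_x$ be the weight of the fibre of $\mathscr L$ at $x$, and put
$$\lambda_C=\lambda_x+\text{(sum of the weights of }(T_xX)^-).$$

Let $K$ be the Levi subgroup of $G_x^\circ$ containing $T$, and let $B_K=B\cap K$. By Lemma 2.1 below, there is a $K$-module $S$ such that
$$T_xX\oplus T_x^*X\simeq \mathfrak g/\mathfrak k\oplus S.$$
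The subspace $S^+$ is $B_K$-stable.

**Definition.** The *monoid of the cell*, $\Gamma_C$, is the set of weights of the $B_K$-eigenvectors in the polynomial ring $\mathbb C[S^+]$. It does not depend on $\mathscr L$.

**Example.** Let $G=SL_n$, $n\ge3$, act on the complete symmetric variety $\mathbb P^{n-1}\times(\mathbb P^{n-1})^*$. Let $x$ be the fixed point where $\mathcal O(a,b)$ has weight $(a-b)\omega_1$. It lies in the open orbit. Here $K\simeq GL_{n-1}$, and $S^+$ has weights $\varepsilon_1-\varepsilon_j$, $j>1$. Thus
$$\Gamma_C=-\mathbb N\alpha_1,\qquad \lambda_C=(a-b-n)\omega_1.$$

**Theorem 1.1.** *Let $X$ be a smooth complete spherical variety, $\mathscr L$ a line bundle and $C$ a cell of codimension $d$. For every dominant $\mu$,*
$$[H^d_C(\mathscr L):L(\mu)]=\begin{cases}1&\text{if }\mu\in\lambda_C+\Gamma_C,\\0&\text{otherwise.}\end{cases}$$
*If the value $1$ occurs for some $\mathscr L$ and $\mu$, then $B_K$ has a dense orbit in $S^+$. In that case $\Gamma_C$ is freely generated by the weights of the equations of the irreducible components of the complement of this orbit.*

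**Remark.** In the example, the finite-dimensional simple subquotients are the $L((a-b-n-2k)\omega_1+k\omega_2)$ with $0\le 2k\le a-b-n$.

**Theorem 1.2.** *Let $X$ be any spherical variety, $\mathscr L$ a line bundle, and $Z$ an irreducible, locally closed, $B$-stable subvariety of codimension $d$. Then $[H^d_Z(\mathscr L):L(\mu)]\le1$ for every dominant $\mu$.*

## 2. Tangent space at a fixed point of the torus

**Lemma 2.1.** *The $K$-module $\mathfrak g/\mathfrak k$ is a direct summand of $T_xX\oplus T_x^*X$.*

**Proof.** Write $\mathfrak g_x=\mathfrak k\oplus\mathfrak u$, where $\mathfrak u$ is the Lie algebra of the unipotent radical. Then $\mathfrak g/\mathfrak k\simeq\mathfrak g/\mathfrak g_x\oplus\mathfrak u$. The first summand embeds in $T_xX$. The trace form of a faithful representation of $G$ makes $\mathfrak u$ orthogonal to $\mathfrak g_x$. So $\mathfrak u$ embeds in $(\mathfrak g/\mathfrak g_x)^*$, which is a quotient of $T_x^*X$. **Q.e.d.**

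Let $\Phi_K^+$ be the roots of $B_K$. Taking positive parts in the definition of $S$ gives an equality of multisets
$$\operatorname{wt}(T_xX)^+\sqcup-\operatorname{wt}(T_xX)^-=(\Phi^+\setminus\Phi_K^+)\sqcup\operatorname{wt}S^+.\tag{3}$$
Let $\rho_K$ and $\rho_S$ be the half-sums of $\Phi_K^+$ and of $\operatorname{wt}S^+$, and let $\tau$ be the weight of $\det T_xX$. By (3),
$$\lambda_C=\lambda_x+\tfrac12\tau-\rho+\rho_K-\rho_S.\tag{4}$$

Say that a simple root $\alpha$ of $K$ *moves* $S^+$ if $\mathfrak g_{-\alpha}S^+\not\subset S^+$. Call a character $\gamma$ *admissible* if it is $K$-dominant and $\langle\gamma,\alpha^\vee\rangle>0$ whenever $\alpha$ moves $S^+$.

**Lemma 2.2.** *If $\mu$ is dominant, then $\gamma=\mu-\lambda_C$ is admissible.*

**Proof.** Let $\alpha$ be a simple root of $K$. Both $\lambda_x$ and $\tau$ are characters of $K$, so (4) gives
$$\langle\gamma,\alpha^\vee\rangle=\langle\mu+\rho,\alpha^\vee\rangle-1+\langle\rho_S,\alpha^\vee\rangle\ge\langle\rho_S,\alpha^\vee\rangle.$$
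Decompose $S$ into simple modules for $\mathfrak t+\mathfrak g_\alpha+\mathfrak g_{-\alpha}$. The space $S^+$ meets each of them in an upper segment of its string of weights. The trace of $\alpha^\vee$ on that segment is zero if the segment is empty or full, and positive otherwise. Hence $\langle\rho_S,\alpha^\vee\rangle\ge0$, strictly if $\alpha$ moves $S^+$. **Q.e.d.**

## 3. Main theorem

Let $A_\gamma$ be the space of $B_K$-eigenvectors of weight $\gamma$ in $\mathbb C[S^+]$. Define integers $c(\gamma)$, independent of $\mathscr L$, by
$$\sum_\gamma c(\gamma)e^\gamma=\prod_{\alpha\in\Phi_K^+}(1-e^{-\alpha})\cdot\operatorname{ch}\mathbb C[S^+].\tag{5}$$

### 3.1. Computation of characters

Put $M=H^d_C(\mathscr L)$. By [Ke, Proposition 11.9], there is an isomorphism of $T$-modules
$$M\simeq\mathbb C_{\lambda_C}\otimes\operatorname{Sym}\big(((T_xX)^+)^*\big)\otimes\operatorname{Sym}\big((T_xX)^-\big).$$
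Together with (3), this gives
$$\prod_{\alpha\in\Phi^+}(1-e^{-\alpha})\cdot\operatorname{ch}M=e^{\lambda_C}\sum_\gamma c(\gamma)e^\gamma.\tag{6}$$

Decompose $M=\bigoplus M_\chi$ by generalized central characters. The weight spaces of $M_\chi$ are finite-dimensional, and its simple subquotients have at most $|W|$ possible highest weights. So $M_\chi$ has finite length.

By (6), $c(\nu-\lambda_C)$ is the coefficient of $M(\nu)$ when the class of the corresponding $M_\chi$ is expanded in Verma modules. For dominant $\mu$, the only simple module whose expansion involves $M(\mu)$ is $L(\mu)$. We obtain the following form of [T3, Lemma 7.3].

**Lemma 3.1.** *For dominant $\mu$, one has $[H^d_C(\mathscr L):L(\mu)]=c(\mu-\lambda_C)$.*

### 3.2. A uniform bound

**Lemma 3.2.** *The function $c$ is bounded on the whole character lattice.*

**Proof.** Take $M=H^d_C(\mathcal O_X)$. We first bound $\dim M^{(B)}_\nu$ for all $\nu$, dominant or not.

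Choose an affine open set $\Omega$ in which $C\cap\Omega$ is closed and nonempty, and let $D$ be its ring of differential operators. By (2), $M$ embeds in $N=H^d_{C\cap\Omega}(\mathcal O_\Omega)$. By Kashiwara's equivalence, $N$ is a simple $D$-module with only scalar endomorphisms. Its characteristic cycle is the conormal bundle $\Lambda$ of $C\cap\Omega$.

Let $R$ be the quotient of $\mathbb C[T^*\Omega]$ by the symbols of the vector fields from $\mathfrak b$. The underlying set of $\operatorname{Spec}R$ is the union of the conormal bundles to the $B$-orbits. This union is finite, so $\Lambda$ is an irreducible component. Let $m_0$ be the multiplicity of $R$ along $\Lambda$.

Put
$$N_\nu=D\Big/\sum_{\xi\in\mathfrak b}D(\xi-\nu(\xi)).$$
For the order filtration, $\operatorname{gr}N_\nu$ is a quotient of $R$. Since $N$ is simple with scalar endomorphisms, $m$ independent vectors of $M^{(B)}_\nu$ define a surjection $N_\nu\to N^{\oplus m}$. Comparing multiplicities along $\Lambda$ gives $m\le m_0$.

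The socle of each $M_\chi$ therefore has length at most $m_0|W|$. So $M_\chi$ embeds in a sum of at most $m_0|W|$ indecomposable injectives of $\mathcal O$. By the translation principle [Hu, §7.8], there are finitely many integral blocks up to equivalences preserving Verma modules. Thus the lengths of these injectives are uniformly bounded, as are the coefficients expressing simple modules in Verma modules. The lemma follows from §3.1. **Q.e.d.**

### 3.3. Vanishing of higher cohomology

We use the following theorem of Teleman [Te, Proposition 2.11(a)]. If a reductive group $K$ acts on a smooth projective variety $Y$ with an ample linearized line bundle $\mathscr M$, then
$$H^i(Y,\mathscr M)^K=H^i(Y^{ss},\mathscr M)^K.$$
In particular, suppose that $\dim H^0(Y,\mathscr M^m)^K\le1$ for all $m\ge1$. Then $Y/\!/K$ has at most one point, so $Y^{ss}$ is affine or empty. Hence $H^i(Y,\mathscr M)^K=0$ for $i>0$.

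**Proposition 3.3.** *If $\gamma$ is admissible, then $c(\gamma)=\dim A_\gamma\le1$.*

**Proof.** Let $P\supset B_K$ be the parabolic subgroup of $K$ defined by the simple roots orthogonal to $\gamma$. By admissibility, $P$ stabilizes $S^+$, and $\mathscr A=K\times^P\mathbb C_{-\gamma}$ is ample on $K/P$.

Let $E_j$ be the degree $j$ part of $\mathbb C[S^+]$, and let $\mathscr E_j$ be the associated bundle on $K/P$. Put
$$h^i(m,j)=\dim H^i(K/P,\mathscr E_j\otimes\mathscr A^m)^K.$$
By [Bo], this is the dimension of the weight space $H^i(\mathfrak n_K,E_j)_{m\gamma}$, where $\mathfrak n_K=[\mathfrak b_K,\mathfrak b_K]$. For fixed $m$ it vanishes for large $j$, because the $\zeta$-weights of $\bigwedge^\bullet\mathfrak n_K^*\otimes E_j$ are at most $-j$. The Chevalley–Eilenberg complex gives
$$c(m\gamma)=\sum_{i,j}(-1)^ih^i(m,j),\qquad \dim A_{m\gamma}=\sum_jh^0(m,j).\tag{7}$$

The variety $K\times^PS^+$ is closed in $K/P\times S$, hence projective over $S$, and the pullback of $\mathscr A$ is relatively ample. By Serre vanishing, for all large $m$ we have $h^i(m,j)=0$ for all $i>0$ and all $j$. So $\dim A_{m\gamma}=c(m\gamma)$ for large $m$, and these numbers are bounded by Lemma 3.2.

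If some $A_{m\gamma}$ contained independent elements $f,g$, then $A_{nm\gamma}$ would contain the $n+1$ independent elements $f^kg^{n-k}$. Hence
$$\dim A_{m\gamma}\le1\quad\text{for all }m\ge1.\tag{8}$$

Now consider the bundle of projective spaces of lines
$$Y=K\times^P\mathbb P(S^+\oplus\mathbb C)\subset K/P\times\mathbb P(S\oplus\mathbb C).$$
For $n\ge1$ it carries the ample bundle $\mathscr M=\mathscr A\boxtimes\mathcal O(n)$. Pushing forward to $K/P$ gives
$$\dim H^i(Y,\mathscr M^m)^K=\sum_{j\le mn}h^i(m,j).$$
By (8) and Teleman's theorem, $h^i(1,j)=0$ for $i>0$ and $j\le n$. Since $n$ is arbitrary, (7) yields $c(\gamma)=\dim A_\gamma$. **Q.e.d.**

### 3.4. Proof of Theorem 1.1

The multiplicity formula follows from Lemmas 2.2 and 3.1 and Proposition 3.3.

Suppose that the value $1$ occurs. Then $\Gamma_C$ contains an admissible element $\gamma_0$. Let $\gamma\in\Gamma_C$. If a simple root $\alpha$ of $K$ does not move $S^+$, its $\mathfrak{sl}_2$ acts locally finitely on $\mathbb C[S^+]$, so $\langle\gamma,\alpha^\vee\rangle\ge0$. Hence $\gamma+n\gamma_0$ is admissible for large $n$, and
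$$\dim A_\gamma\le\dim A_{\gamma+n\gamma_0}\le1.$$

Every $B_K$-invariant rational function on $S^+$ is a quotient of eigenvectors of equal weight, and is therefore constant. By Rosenlicht's theorem, $B_K$ has a dense orbit.

This orbit is affine because $B_K$ is solvable. Its complement is thus a union of irreducible hypersurfaces, whose equations $f_i$ are eigenvectors. Every eigenvector is nowhere zero on the orbit, so it is a scalar multiple of a monomial in the $f_i$. The weights of the $f_i$ are linearly independent, since invariant rational functions are constant. **Q.e.d.**

## 4. Arbitrary Borel-stable supports

We prove Theorem 1.2. By (2), we may assume that $Z$ is a $B$-orbit.

### 4.1. Homogeneous spaces

Suppose that $X$ is homogeneous. Choose a smooth complete toroidal embedding $\overline X$, with boundary divisor $D$. After replacing $G$ by a finite cover, $\mathscr L$ extends to a linearized bundle $\overline{\mathscr L}$: extend it, linearize the extension, and twist by a character of $G$.

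Brion and Luna [BL, §2] proved that a cell of $\overline X$ which meets the open $G$-orbit meets it in a single $B$-orbit. So $Z=C\cap X$ for a cell $C$ of codimension $d$. Since $X\to\overline X$ is affine,
$$H^d_Z(\mathscr L)=\varinjlim_n H^d_C\big(\overline{\mathscr L}(nD)\big).$$
The result follows from (1) and Theorem 1.1.

### 4.2. The general case

We reduce to §4.1 by dualizing a transversal slice, an idea taken from Panyushev's treatment of conormal bundles [Pan].

Let $O=G\cdot Z$, of codimension $e$, and put $d'=d-e$. After shrinking $X$, the orbit $O$ is closed. Choose $y$ in the open $B$-orbit of $O$, and put $H=G_y$. By the local structure theorem [BLV], $B_y^\circ$ is a Borel subgroup of a connected reductive subgroup $R\subset H$. In this subsection, $K$ denotes a Levi subgroup of $H$ containing $R$. It may be disconnected.

**Step 1: bundles on the orbit.** A rational $H$-module $E$ defines a homogeneous quasi-coherent sheaf $\mathscr E$ on $O$. Put
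$$m(E)=[H^{d'}_Z(\mathscr E):L(\mu)].$$
Since $Z$ is smooth and affine, $H^i_Z(\mathscr E)=0$ for $i\ne d'$. So $m$ is additive and commutes with increasing unions. It therefore depends only on the $K$-multiplicities of $E$, and is nondecreasing in each of them.

The sheaves $\mathcal H^i_O(\mathscr L)$ vanish for $i<e$ because $X$ is Cohen–Macaulay. They vanish for $i>e$ because they are equivariant and zero at the generic point of $O$. Filter $\mathcal H=\mathcal H^e_O(\mathscr L)$ by the annihilators of the powers of the ideal of $O$. The graded sheaf is homogeneous on $O$. If $E$ is its fibre at $y$, then
$$[H^d_Z(\mathscr L):L(\mu)]=m(E).$$

**Step 2: a slice.** On a $K$-stable affine neighbourhood of $y$, choose functions $\phi_i$ which span a $K$-module and restrict to local coordinates on $O$ centred at $y$. Let $F$ be their zero scheme.

Since $By$ is open in $O$, the action map $B\times F\to X$ is smooth at $(1,y)$. So $F$ is normal of dimension $e$ at $y$. Replace $F$ by its irreducible component through $y$. The map $B\times^{B_y^\circ}F\to X$ is dominant between varieties of equal dimension, so $B_y^\circ$ has a dense orbit in $F$. Let $F_0$ be the dense $K$-orbit.

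The $\phi_i$ form a regular sequence on each graded piece of the stalk $\mathcal H_y$, and top local cohomology commutes with quotients. Hence, as $K$-modules,
$$E\simeq\mathcal H_y\Big/\sum\phi_i\mathcal H_y\simeq\mathscr L|_y\otimes H^e_y(\mathcal O_F).$$
By local duality,
$$H^e_y(\mathcal O_F)=\varinjlim_n(\omega_F/\mathfrak m_y^n\omega_F)^*,$$
where $\omega_F$ is the canonical module. This module is torsion-free, so it embeds in $H^0(F_0,\omega_{F_0})$. For each simple $K$-module $V$ we conclude that
$$[H^e_y(\mathcal O_F):V^*]\le[H^0(F_0,\omega_{F_0}):V].\tag{9}$$

**Step 3: the conjugate slice.** Let $\sigma$ be the conjugation of $K$ with respect to a compact real form, chosen so that $\sigma(R)=R$. Let $F'$ be the complex conjugate of the variety $F_0$, with $K$ acting through $\sigma$. This action is algebraic. The group $B_y^\circ$ has a dense orbit in $F'$, because $\sigma(B_y^\circ)$ is again a Borel subgroup of $R$.

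Conjugation takes each simple $K$-module to its dual. So (9) implies
$$m(E)\le m(E'),\qquad E'=\mathscr L|_y\otimes H^0(F',\omega_{F'}).$$

Let $H$ act on $F'$ through its quotient $K$. Then $X'=G\times^HF'$ is a spherical homogeneous space, and $p:X'\to O$ has irreducible fibres. For $\mathscr L'=p^*\mathscr L\otimes\omega_{X'/O}$, the sheaf $p_*\mathscr L'$ has fibre $E'$. The Leray spectral sequence and the vanishing in Step 1 give
$$H^{d'}_Z(p_*\mathscr L')=H^{d'}_{p^{-1}(Z)}(\mathscr L').$$
The support $p^{-1}(Z)$ is irreducible of codimension $d'$. By (2) and §4.1, $m(E')\le1$. **Q.e.d.**

## 5. Applications

### 5.1. Euler–Poincaré characteristic and estimate of multiplicities

**Theorem 5.1.** *Let $X$ be smooth, projective and spherical, and let $\mu$ be dominant. Let $n_d(\mu)$ be the number of cells $C$ of codimension $d$ with $\mu\in\lambda_C+\Gamma_C$. Then*
$$\sum_d(-1)^d[H^d(X,\mathscr L):L(\mu)]=\sum_d(-1)^dn_d(\mu),$$
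$$[H^d(X,\mathscr L):L(\mu)]\le n_d(\mu)\le b_{2d}(X).$$

**Proof.** The cells are the successive differences of a filtration by closed sets [BB]. The first page of the Grothendieck–Cousin spectral sequence has, in total degree $d$, the modules $H^d_C(\mathscr L)$ with $\operatorname{codim}C=d$. There are $b_{2d}(X)$ such cells. Apply Theorem 1.1. **Q.e.d.**

This extends [T3, Theorems 8.1 and 8.3]. The existence of some bound independent of $\mathscr L$ and $\mu$ goes back to Brion [Br]. We do not compute the differentials of the spectral sequence.

### 5.2. Case of complete symmetric varieties

Let $X$ be a complete symmetric variety [DCP], with $G$ semisimple and simply connected, and let $D_1,\dots,D_r$ be its boundary divisors. A line bundle is *special* if a positive power of it has the form $\mathcal O(\sum n_iD_i)$.

Let $x\in X^T$. We use two facts from [DCP, §5] and [T3, §§4–6].

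- There is a parabolic subgroup $P$ such that $G_x$ is the preimage of the fixed group of an involution $\vartheta$ of the adjoint semisimple quotient of $P$.
- If $\mathscr L$ is special, then $\lambda_x$ is orthogonal to the roots of the Levi subalgebra $\mathfrak l\supset\mathfrak t$ of $P$.

Write $\mathfrak l=\mathfrak k\oplus\mathfrak q$ for the eigenspace decomposition of $\vartheta$. Let $\mathfrak l_j=\mathfrak k_j\oplus\mathfrak q_j$ be the simple ideals with $\mathfrak q_j\ne0$. There are none exactly when $x$ lies in the closed orbit.

For $x\in D_i$, let $\sigma_i$ be the weight of $\mathcal O(D_i)$ at $x$, and let $|\sigma_i|$ be whichever of $\pm\sigma_i$ is positive on $\zeta$. Since $T_xX\simeq\mathfrak g/\mathfrak p\oplus\mathfrak q\oplus\bigoplus\mathbb C_{\sigma_i}$, we have
$$S^+=\bigoplus_j\mathfrak q_j^+\oplus\bigoplus_{i:\,x\in D_i}\mathbb C_{|\sigma_i|}.\tag{10}$$

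If $\mathfrak k_j$ has nonzero centre, the pair is *Hermitian*. There is then a coweight $\varpi$ grading $\mathfrak l_j=V^*\oplus\mathfrak k_j\oplus V$ in degrees $-1,0,1$, and $\vartheta=\operatorname{Ad}\varpi(-1)$ on $\mathfrak l_j$. Let $\beta_1,\dots,\beta_s$ be Harish-Chandra's strongly orthogonal roots of $V$, starting from the lowest one. Schmid's theorem [Sch] states that $\mathbb C[V]$ is multiplicity-free, with highest weights the $\mathbb N$-combinations of
$$\eta_t=-(\beta_1+\dots+\beta_t),\qquad1\le t\le s.$$

Call a Hermitian pair *exceptional* if $-\varpi$ is not Weyl-conjugate to $\varpi$. The exceptional pairs are those of $SL_{p+q}/S(GL_p\times GL_q)$ with $p\ne q$, of $SO_{2n}/GL_n$ with $n$ odd, and of $E_6/D_5T_1$. All are simply laced.

**Theorem 5.2.** *Let $C$ be the cell centred at $x$, and let $\mathscr L$ be any line bundle.*

*(i) Suppose that $H^d_C(\mathscr L)$ has a finite-dimensional simple subquotient. Then each pair $(\mathfrak l_j,\mathfrak k_j)$ is exceptional, each $\mathfrak q_j^+$ is $K$-stable, and*
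$$\langle\lambda_x,\theta_j^\vee\rangle\ge h_j,$$
*where $\theta_j$ is the highest root and $h_j$ the Coxeter number of $\mathfrak l_j$.*

*(ii) If every $\mathfrak q_j^+$ is $K$-stable, then $\Gamma_C$ is generated by the $-|\sigma_i|$ and by the weights $\eta_t$ of the modules $V=\mathfrak q_j^+$.*

For special $\mathscr L$, the inequality is impossible, so $x$ lies in the closed orbit. This recovers [T3, Theorem 7.1].

**Proof.** Part (ii) follows from (10) and Schmid's theorem. For (i), let $\mu=\lambda_C+\gamma$ be dominant, with $\gamma\in\Gamma_C$.

**Step 1: the pairs are exceptional.** Let $\pi_j$ be the orthogonal projection onto the span of the roots of $\mathfrak l_j$. Let $\kappa_j$ be the sum of the roots of $\mathfrak q_j^+$, and $\rho_{\mathfrak l}$ the half-sum of the positive roots of $\mathfrak l$. The map $\pi_j$ kills $\tau$ and the $\sigma_i$, so (4) gives
$$\pi_j(\lambda_C)=\pi_j(\lambda_x-\rho+\rho_{\mathfrak l})-\kappa_j.\tag{11}$$
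Therefore
$$\pi_j(\lambda_x)=\pi_j(\mu+\rho-\rho_{\mathfrak l})+\kappa_j-\pi_j(\gamma).\tag{12}$$
The first term is $\mathfrak l_j$-dominant, and $-\pi_j(\gamma)$ is a sum of positive roots. So $\pi_j(\lambda_x)\ne0$.

Since $\lambda_x$ is a character of $K$, the pair is Hermitian and $\pi_j(\lambda_x)$ is proportional to $\varpi$. A Weyl group element sending $\varpi$ to $-\varpi$ would centralize $\varpi(-1)$. It would then fix $x$, and hence $\lambda_x$, which is impossible. So the pair is exceptional.

**Step 2: the support of $c$.** The series (5) is the product of the $(1-e^{-|\sigma_i|})^{-1}$ and of the series
$$F_j=\prod_{\alpha\in\Phi^+(\mathfrak k_j)}(1-e^{-\alpha})\Big/\prod_{\beta\in\operatorname{wt}\mathfrak q_j^+}(1-e^{-\beta}).$$
So $c(\nu)\ne0$ implies that $\pi_j(\nu)$ lies in the support of $F_j$.

The roots of $\mathfrak q_j^+$ agree up to sign with those of $V$. By Schmid's theorem and Weyl's character formula, $F_j$ equals, as a rational function and up to a signed monomial,
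$$\sum_{w\in W(\mathfrak k_j)}\frac{\det(w)\,e^{w\rho_K-\rho_K}}{\prod_t(1-e^{w\eta_t})}.$$
Expand each term in the negative direction of a small generic perturbation of $\zeta$. This perturbation does not change the expansion of $F_j$. Hence the support of $F_j$ lies in finitely many translates of the subspaces $w\mathfrak a$, where $\mathfrak a$ is the span of the $\beta_t$.

No root $\delta$ of $\mathfrak k_j$ lies in $\mathfrak a$. Otherwise $\delta=\frac12\sum\epsilon_t\beta_t$ with $\epsilon_t\in\{0,\pm1\}$. As all roots have the same length, exactly four $\epsilon_t$ are nonzero. Reflecting in those $\beta_t$ with $\epsilon_t=-1$ gives a root of $\varpi$-degree $2$, which is absurd.

**Step 3: stability.** Suppose that a simple root $\alpha$ of $\mathfrak k_j$ moves $S^+$. The space $\mathfrak q_j=V\oplus V^*$ has a $K$-invariant symplectic form $\psi$, and $\mathfrak q_j^+$ is Lagrangian.

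The map sending $\xi\in\mathfrak k$ to the quadratic form $v\mapsto\psi(\xi v,v)$ on $\mathfrak q_j^+$ is $B_K$-equivariant. Its kernel is the stabilizer of $\mathfrak q_j^+$, which contains $\mathfrak b_K$ but not $\mathfrak g_{-\alpha}$. The image of $\mathfrak g_{-\alpha}$ is therefore a $B_K$-stable line, and $-\alpha\in\Gamma_C$.

For $0\le2n<m$, the weight $m\gamma-n\alpha$ belongs to $\Gamma_C$ and is admissible. By Proposition 3.3, $c(m\gamma-n\alpha)=1$. For large $m$, two of the points $\pi_j(m\gamma)-n\alpha$ lie in the same translate from Step 2. Then $w^{-1}\alpha\in\mathfrak a$ for some $w\in W(\mathfrak k_j)$, a contradiction. So $\mathfrak q_j^+$ is $K$-stable.

**Step 4: the inequality.** Now $\mathfrak q_j^+$ is $V$ or $V^*$. In the three families, $\langle\kappa_j,\theta_j^\vee\rangle$ equals $p+q$, $2n-2$ and $12$ respectively, which is $h_j$. Pairing (12) with the dominant coroot $\theta_j^\vee$ gives the inequality. **Q.e.d.**

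**Remark.** The series $F_j$ is the one occurring in Blattner's formula, which Paradan [Par] related to symplectic reduction. Steps 2 and 3 parallel Shimeno's results on discrete series with a one-dimensional $K$-type [Sh].

### 5.3. Case of the exceptional varieties

A complete symmetric variety is a product of irreducible ones. Among these, only the following carry non-special line bundles [DCP]. Roots are numbered as in Bourbaki.

| Open orbit | $\alpha,\ \alpha'$ | $h$ |
|---|---|---|
| $SL_{p+q}/S(GL_p\times GL_q)$, $1\le p<q$ | $\alpha_p,\ \alpha_q$ | $q-p+2$ |
| $SO_{2n}/GL_n$, $n\ge5$ odd | $\alpha_{n-1},\ \alpha_n$ | $4$ |
| $E_6/D_5T_1$ | $\alpha_1,\ \alpha_6$ | $6$ |

In each case, the segment joining $\alpha$ to $\alpha'$ in the Dynkin diagram has type $A_{h-1}$.

A line bundle $\mathscr L_\lambda$ is determined by its weight $\lambda$ at the point fixed by the opposite Borel subgroup. The Picard group is generated by the special bundles and by $\mathscr L_{\omega_\alpha}$. The latter is globally generated by the minuscule module $L(\omega_\alpha)$. Put
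$$\ell(\lambda)=\langle\lambda,\alpha^\vee-\alpha'^\vee\rangle.$$
Then $\mathscr L_{\lambda-\ell(\lambda)\omega_\alpha}$ is special, and the special bundles are those with $\ell(\lambda)=0$.

**Corollary 5.3.** *Let $X$ be as in the table and let $l\in\mathbb Z$. The following are equivalent:*

*(a) for every $\mathscr L_\lambda$ with $\ell(\lambda)=l$, only cells centred in the closed orbit give finite-dimensional subquotients;*

*(b) $|l|<h$.*

**Proof.** Suppose that a cell centred outside the closed orbit gives such a subquotient. By Theorem 5.2, there is an exceptional factor $\mathfrak l_j$. Its Satake diagram is a component of a subdiagram obtained by deleting white vertices together with their partners [DCP, §5]. In the three families, every exceptional component contains the segment joining $\alpha$ to $\alpha'$. So $h_j\ge h$.

The weight of $\mathscr L_{\omega_\alpha}$ at $x$ is a weight of a minuscule module, and the weights of special bundles at $x$ are orthogonal to $\theta_j$. Hence
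$$|l|\ge\langle\lambda_x,\theta_j^\vee\rangle\ge h_j\ge h.$$

Conversely, let $|l|\ge h$. After exchanging $\alpha$ and $\alpha'$, we may assume that $l\ge h$. Let $P$ be the parabolic subgroup containing the opposite Borel subgroup whose Levi factor is given by the segment and the black vertices. The corresponding orbit closure maps onto $G/P$ with fibre $\mathbb P^{h-1}\times(\mathbb P^{h-1})^*$.

In the fibre over the base point, take the fixed point $x$ of the example in §1.2. It lies outside the closed orbit. For any $\lambda$ with $\ell(\lambda)=l$, formula (11) shows that $\lambda_C$ restricts to $(l-h)\omega_1$ on $\mathfrak{sl}_h$. By (4), it restricts to zero on the other simple factors of the Levi.

There is a special weight which is a character of $P$ and is positive on the remaining simple coroots [T3, Proposition 3.2]. Its line bundle is trivial on the fibre, so adding it to $\lambda$ adds it to $\lambda_C$ and leaves $\ell(\lambda)$ unchanged. After adding a large multiple, $\lambda_C$ is dominant. By Theorem 1.1, $L(\lambda_C)$ is then a subquotient of $H^d_C(\mathscr L_\lambda)$. **Q.e.d.**
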